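\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Asymptotically nonexpansive mappings in reflexive spaces]{Reflexivity does
not imply the fixed point property for asymptotically nonexpansive mappings in
the intermediate sense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a reflexive Banach space with normal structure which fails the
fixed point property for asymptotically nonexpansive mappings in the
intermediate sense. Thus the super fixed point property, which is known to
suffice for such mappings, cannot be replaced by the fixed point property, even
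in reflexive spaces. The space is locally uniformly convex and uniformly convex
in every direction. The iterates of the mapping can be made to obey any
prescribed moduli of continuity which exceed the identity and have infinite
slope at zero. As a consequence, we determine the error rates which force common
fixed points in all reflexive spaces. The case of Lipschitz constants tending to
one is not settled.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in metric fixed point theory is whether theorems on
nonexpansive mappings survive when nonexpansiveness is required only in the
limit of the iterates. Throughout, Banach spaces are real and $C$ is a nonempty
bounded closed convex subset of a Banach space $X$. We say that $X$ has the
fixed point property (FPP) if, for each such $C$, all nonexpansive mappings
$T:C\rightarrow C$ have fixed points. Following Goebel and Kirk \cite{GoKi},
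$T$ is called asymptotically nonexpansive if its iterates $T^{n}$ are
$k_{n}$-Lipschitz with $k_{n}\rightarrow 1$. It is called asymptotically
nonexpansive in the intermediate sense if it is continuous and there are numbers
$\varepsilon _{n}\rightarrow 0$ such that
\begin{equation}
\Vert T^{n}x-T^{n}y\Vert \leq \Vert x-y\Vert +\varepsilon _{n}  \label{inter}
\end{equation}
for all $x,y\in C$ and $n\geq 1$. This notion goes back to Bruck, Kuczumow and
Reich \cite{BrKuRe}, who required $T$ to be uniformly continuous.

Fixed points of such mappings are known to exist in uniformly convex and, more
generally, nearly uniformly convex spaces (see \cite{GoKi, Xu, DoLo}), and in
spaces with uniform normal structure (see \cite{KiXu, LiSi}). A link with the
nonexpansive theory is provided by the super fixed point property (SFPP), which
asks for FPP in every space finitely representable in $X$. Kirk, Martinez
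Ya\~{n}ez and Shin \cite{KiMaSh} derived from it the existence of approximate
fixed points of asymptotically nonexpansive mappings. Wi\'{s}nicki
\cite[Th. 2.3, 2.4]{Wi} then proved that SFPP implies the fixed point property
for asymptotically nonexpansive mappings in the intermediate sense, and that the
two super properties coincide. He regarded this as evidence for the conjecture
that FPP alone is equivalent to the fixed point property for asymptotically
nonexpansive mappings.

Two preprints of 2026 have changed the setting of this problem. The first
\cite{Re} gives an equivalent norm on $c_{0}$ with FPP. Since a space containing
$c_{0}$ always admits a fixed point free asymptotically nonexpansive mapping
\cite[Th. 10]{DoLeTu}, the conjecture fails for nonreflexive spaces. The second
\cite{OAI} proves that every reflexive space has FPP. Together with
Wi\'{s}nicki's theorem, it yields fixed points of asymptotically nonexpansive
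mappings in the intermediate sense in every superreflexive space. The natural
strengthening of that theorem is therefore the assertion that reflexivity is
enough.

We show that this assertion is false. In Theorem \ref{Th1} we start from
arbitrary continuous functions $\omega _{n}$ on $(0,1]$ with $\omega _{n}(t)>t$
and $\lim_{t\rightarrow 0}\omega _{n}(t)/t=\infty $. We then construct a
reflexive space $X$, a set $C\subset X$ of diameter at most one and a fixed
point free mapping $T:C\rightarrow C$ with
\begin{equation*}
\Vert T^{n}x-T^{n}y\Vert \leq \omega _{n}(\Vert x-y\Vert ).
\end{equation*}
In particular, the errors in (\ref{inter}) may tend to zero as fast as we wish.
The space has normal structure, so it has FPP by Kirk's theorem \cite{Ki}, and
the construction does not depend on \cite{OAI}. Hence the word ``super'' cannot
be deleted from the hypothesis of Wi\'{s}nicki's theorem, even for reflexive
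spaces. In Section 3 we use \cite{OAI} to show that the positivity of the errors
is exactly what makes such examples possible. We do not decide whether $T$ can
be asymptotically nonexpansive in the sense of Goebel and Kirk.

The proof begins with a nonexpansive mapping in $L_{1}$, modelled on Alspach's
example \cite{Al}, whose iterates forget more and more of the variables. We
transfer it to a reflexive space by a nonlinear embedding which has an affine
left inverse. The idea of embedding a metric space into a reflexive space by
means of a weakly compact set of normalized differences and the factorization
theorem of \cite{DaFiJoPe} is due to Kalton \cite{Ka} (see also Baudier and
Lancien \cite{BaLa}). The additional point here is to keep the constant $1$, up
to vanishing errors, both for the embedding and for its inverse on the whole
convex hull of the image. The final renorming follows the classical formulas of
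Kadec \cite{Kad} and Zizler \cite{Zi}.

\section{Main result}

Recall that $X$ is locally uniformly convex (LUR) if $x_{k}\rightarrow x$
whenever $\Vert x_{k}\Vert =\Vert x\Vert =1$ and
$\Vert x_{k}+x\Vert \rightarrow 2$. It is uniformly convex in every direction
(UCED) if, for each $z\neq 0$, the conditions
$\Vert x_{k}\Vert =\Vert y_{k}\Vert =1$, $x_{k}-y_{k}=\lambda _{k}z$ and
$\Vert x_{k}+y_{k}\Vert \rightarrow 2$ imply $\lambda _{k}\rightarrow 0$. Every
UCED space has normal structure (see \cite{DaJaSw, Zi}), and thus every
reflexive UCED space has FPP \cite{Ki}.

We shall need the following theorem of Davis, Figiel, Johnson and
Pe\l czy\'{n}ski. It is \cite[Lemma 1]{DaFiJoPe} applied to the closed
absolutely convex hull of $W$.

\begin{theorem}
\label{DFJP}Let $W$ be a relatively weakly compact subset of a Banach space $Z$.
Then there is a reflexive Banach space $Y$, which is a linear subspace of $Z$
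with continuous inclusion, such that $W$ is a bounded subset of $Y$.
\end{theorem}

Let $I=[-\frac{1}{4},\frac{1}{4}]$ carry the normalized Lebesgue measure, and
let $Q=I^{\mathbb{N}}$ be the product probability space, with coordinates
$\xi _{1},\xi _{2},\ldots $. For $f\in L_{1}(Q)$ and $m\geq 1$, denote by
$E_{m}f$ the result of integrating $f$ in $\xi _{1},\ldots ,\xi _{m-1}$ (so
$E_{1}f=f$), and put $E_{\infty }f=\int f$. These are contractive projections
and $E_{m}E_{k}=E_{\max \{m,k\}}$. Moreover, $E_{m}f\rightarrow E_{\infty }f$ in
norm, because functions of finitely many variables are dense. On the set
\begin{equation*}
K^{0}=\left\{ f\in L_{1}(Q):|f|\leq \tfrac{1}{4},\ E_{\infty }f=0\right\}
\end{equation*}
define
\begin{equation*}
R_{m}f=\tfrac{1}{4}\sgn (E_{m+1}f-\xi _{m}).
\end{equation*}
Then $|R_{m}f|=\frac{1}{4}$ almost everywhere and $E_{m}R_{m}f=R_{m}f$. For
$a,b\in I$, the mean of $\frac{1}{4}\sgn (a-\xi )$ over $\xi \in I$ is $a$, and
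the mean of $\frac{1}{4}|\sgn (a-\xi )-\sgn (b-\xi )|$ is $|a-b|$. Hence
\begin{equation}
E_{m+1}R_{m}f=E_{m+1}f,\qquad \Vert R_{m}f-R_{m}g\Vert _{1}=\Vert
E_{m+1}(f-g)\Vert _{1}.  \label{round}
\end{equation}
In particular, $R_{m}$ maps $K^{0}$ into itself. Furthermore,
\begin{equation}
R_{m}R_{k}=R_{\max \{m,k\}}.  \label{max}
\end{equation}
Indeed, if $m\geq k$, then $E_{m+1}R_{k}f=E_{m+1}f$ by (\ref{round}). If $m<k$,
then $E_{m+1}R_{k}f=R_{k}f$ takes only the values $\pm \frac{1}{4}$, so that
$R_{m}R_{k}f=R_{k}f$.

To combine the mappings $R_{m}$ into a single one, let
$\mathbb{T}=\mathbb{R}/\mathbb{Z}$ and $\Omega =\mathbb{T}\times Q$, with the
product probability measure. The operators $E_{m}$ and $E_{\infty }$ act on
$L_{1}(\Omega )$ in the variables $\xi _{i}$ only, and again
$E_{m}\rightarrow E_{\infty }$ strongly. Put
\begin{equation*}
K=\left\{ u\in L_{1}(\Omega ):|u|\leq \tfrac{1}{4},\ E_{\infty }u=0\right\}
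,\qquad K_{m}=\left\{ u\in K:E_{m}u=u\right\} .
\end{equation*}
The set $K$ is convex, separable and weakly compact, $\diam K\leq \frac{1}{2}$,
and $K=K_{1}\supset K_{2}\supset \ldots $.

\begin{lemma}
\label{Lem1}There exist a fixed point free mapping $S:K\rightarrow K$ and
positive integers $\ell _{n}\rightarrow \infty $ such that, for all $u,v\in K$
and $n\geq 1$,
\begin{equation*}
S^{n}u\in K_{\ell _{n}},\qquad \Vert S^{n}u-S^{n}v\Vert _{1}\leq \Vert
E_{\ell _{n}}(u-v)\Vert _{1}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix an irrational number $\tau $. Represent the points of $\mathbb{T}$ by
numbers $\theta \in (0,1]$ and let $\nu (\theta )=\lfloor 1/\theta \rfloor $. If
$u\in K$, then $u_{\theta }=u(\theta ,\cdot )$ belongs to $K^{0}$ for almost
every $\theta $, and we define
\begin{equation*}
(Su)_{\theta }=R_{\nu (\theta )}u_{\theta +\tau }.
\end{equation*}
Since $\nu $ is measurable and takes countably many values, $Su$ is measurable,
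and so $Su\in K$. By (\ref{max}),
\begin{equation*}
(S^{n}u)_{\theta }=R_{\nu _{n}(\theta )}u_{\theta +n\tau },\qquad \text{where }
\nu _{n}(\theta )=\max_{0\leq i<n}\nu (\theta +i\tau ).
\end{equation*}
Let $\ell _{n}=\min_{\theta }\nu _{n}(\theta )$. For each $m$, the open arcs
$(0,1/m)-i\tau $, $i\geq 0$, cover $\mathbb{T}$, and by compactness finitely
many of them do. Thus $\ell _{n}\geq m$ for all large $n$.

If $k\geq \ell _{n}$ and $f,g\in K^{0}$, then $E_{\ell _{n}}R_{k}f=R_{k}f$, and
(\ref{round}) gives
$\Vert R_{k}f-R_{k}g\Vert _{1}\leq \Vert E_{\ell _{n}}(f-g)\Vert _{1}$. Applying
this with $k=\nu _{n}(\theta )$ and integrating in $\theta $, we obtain both
assertions about $S^{n}$. Finally, if $Su=u$, then
$u=E_{\ell _{n}}u\rightarrow E_{\infty }u=0$. This is impossible, as
$|Su|=\frac{1}{4}$ almost everywhere.
\end{proof}

We now embed $K$ into a space of continuous functions. Let $(\delta _{k})$ be a
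sequence in $(0,\frac{1}{4}]$ tending to zero; it will be specified in the proof
of Theorem \ref{Th1}. For $\delta >0$ and $s\in \mathbb{R}$, write
\begin{equation*}
\sigma _{\delta }(s)=\sgn (s)\max \{|s|-\delta ,0\}.
\end{equation*}
The function $\sigma _{\delta }$ is nonexpansive, vanishes on
$[-\delta ,\delta ]$ and satisfies $|\sigma _{\delta }(s)-s|\leq \delta $. The
sets
\begin{equation*}
B_{m}=\left\{ \varphi \in L_{\infty }(\Omega ):\Vert \varphi \Vert _{\infty
}\leq 1,\ E_{m}\varphi =\varphi \right\}
\end{equation*}
are compact and metrizable in the weak$^{\ast }$ topology, and
\begin{equation}
\sup_{\varphi \in B_{m}}\Big|\int \varphi u\Big|=\Vert E_{m}u\Vert _{1},\qquad
u\in L_{1}(\Omega ).  \label{dual}
\end{equation}
For $m,j\geq 1$, let $\Gamma _{m,j}$ be a copy of $B_{m}$, and let $\Gamma $ be
the topological disjoint union of all these copies. It is a separable locally
compact space. Put $Z=C_{0}(\Gamma )$, with the supremum norm
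$\Vert \cdot \Vert _{\infty }$, and
\begin{equation*}
p_{m,j}(x)=\sup_{\varphi \in \Gamma _{m,j}}|x(\varphi )|.
\end{equation*}
For $u\in K$, define
\begin{equation}
(\iota u)(\varphi )=\frac{1}{j}\,\sigma _{\delta _{mj}}\Big(\int \varphi
u\Big),\qquad \varphi \in \Gamma _{m,j},  \label{def1}
\end{equation}
where the subscript $mj$ is the product of $m$ and $j$. The function $\iota u$
is continuous. By (\ref{dual}), $p_{m,j}(\iota u)\leq \Vert E_{m}u\Vert _{1}/j$,
which tends to zero as $m+j\rightarrow \infty $. Therefore $\iota $ maps $K$
into $Z$. Notice that $\iota 0=0$ and
$\Vert \iota u-\iota v\Vert _{\infty }\leq \Vert u-v\Vert _{1}$.

The purpose of the cut-off $\sigma _{\delta }$ is the following property:
\begin{equation}
\text{for each }\varphi \in \Gamma \text{ there is }k\text{ such that }(\iota
u)(\varphi )=0\text{ for all }u\in K_{k}.  \label{vanish}
\end{equation}
To see it, let $\varphi \in \Gamma _{m,j}$ and $u\in K_{k}$. Since $E_{k}u=u$
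and $E_{\infty }u=0$,
\begin{equation*}
\Big|\int \varphi u\Big|=\Big|\int (E_{k}\varphi -E_{\infty }\varphi )u\Big|
\leq \tfrac{1}{4}\Vert E_{k}\varphi -E_{\infty }\varphi \Vert _{1},
\end{equation*}
and the right-hand side is smaller than $\delta _{mj}$ when $k$ is large.

\begin{lemma}
\label{Lem2}The set
\begin{equation*}
W=\left\{ \frac{\iota u-\iota v}{j\Vert u-v\Vert _{1}+\delta _{mj}}:m,j\geq
1,\ u,v\in K_{m}\right\}
\end{equation*}
is symmetric, lies in the unit ball of $Z$ and is relatively weakly compact.
\end{lemma}

\begin{proof}
Symmetry is clear, and an element of $W$ with parameter $j$ has norm at most
$1/j$. By the Riesz representation theorem and dominated convergence, a bounded
sequence in $Z$ which converges pointwise to an element of $Z$ converges weakly.
In view of the Eberlein--\v{S}mulian theorem, it is enough to find such a
subsequence in a given sequence $(w_{k})$ in $W$. Let $m_{k},j_{k},u_{k},v_{k}$
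be parameters of $w_{k}$.

If $(j_{k})$ is unbounded, a subsequence of $(w_{k})$ tends to zero in norm. If
$(m_{k})$ is unbounded, a subsequence tends to zero pointwise by
(\ref{vanish}). Otherwise we may assume that $m_{k}=m$ and $j_{k}=j$ are
constant, that $u_{k}\rightarrow u\in K$ and $v_{k}\rightarrow v\in K$ weakly in
$L_{1}(\Omega )$, and that the denominators converge to some
$d\geq \delta _{mj}>0$. Then (\ref{def1}) shows that
$w_{k}\rightarrow (\iota u-\iota v)/d$ pointwise.
\end{proof}

\begin{lemma}
\label{Lem3}There is a separable reflexive Banach space $(X,N)$, which is a
linear subspace of $Z$ and is the closed linear span of $\iota (K)$, with the
following properties.

\begin{enumerate}
\item[(a)] $\Vert x\Vert _{\infty }\leq N(x)$ for all $x\in X$.

\item[(b)] $N(\iota u-\iota v)\leq j\Vert u-v\Vert _{1}+\delta _{mj}$ for all
$m,j\geq 1$ and $u,v\in K_{m}$.

\item[(c)] The closed convex hull $C$ of $\iota (K)$ in $X$ has $N$-diameter at
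most $\frac{3}{4}$, and there is a mapping $\pi :C\rightarrow K$ such that
$\pi \iota u=u$ for $u\in K$ and
\begin{equation}
\Vert E_{m}(\pi x-\pi y)\Vert _{1}\leq j\,p_{m,j}(x-y)+2\delta _{mj}
\label{inverse}
\end{equation}
for all $x,y\in C$ and $m,j\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the space given by Theorem \ref{DFJP} for the set $W$. Each
$\iota u=\iota u-\iota 0$ is a multiple of an element of $W$, so it belongs to
$Y$. Let $X$ be the closed linear span of $\iota (K)$ in $Y$. It is reflexive
and contains $W$. Denote by $B$ its unit ball in the norm of $Y$, and choose
$\rho >0$ such that $\rho B$ lies in the unit ball of $Z$. The convex set
$\conv (W\cup \rho B)$ is symmetric and bounded in $X$, so its Minkowski
functional $N$ is an equivalent norm on $X$. This set contains $W$ and lies in
the unit ball of $Z$, which gives (a) and (b).

By (b) with $m=1$, the mapping $\iota :K\rightarrow X$ is uniformly continuous,
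and hence $X$ is separable. With $m=j=1$ we see that the $N$-diameter of $C$ is
at most $\frac{1}{2}+\delta _{1}\leq \frac{3}{4}$.

Consider finite convex combinations $x=\sum_{i}\lambda _{i}\iota u_{i}$ and
$y=\sum_{i}\mu _{i}\iota v_{i}$, and put $u=\sum_{i}\lambda _{i}u_{i}$,
$v=\sum_{i}\mu _{i}v_{i}$. For $\varphi \in \Gamma _{m,j}$, the number
$jx(\varphi )$ differs from $\int \varphi u$ by at most $\delta _{mj}$, and
likewise for $y$ and $v$. By (\ref{dual}),
\begin{equation}
\Vert E_{m}(u-v)\Vert _{1}\leq j\,p_{m,j}(x-y)+2\delta _{mj}.  \label{comb}
\end{equation}
Taking $m=1$ and using (a), we get
$\Vert u-v\Vert _{1}\leq jN(x-y)+2\delta _{j}$ for every $j$. Since
$\delta _{j}\rightarrow 0$, the point $u$ depends only on $x$, and the mapping
$\pi :x\mapsto u$ is uniformly continuous on $\conv \iota (K)$. It extends
continuously to $C$, with values in the closed set $K$. Clearly
$\pi \iota u=u$, and (\ref{inverse}) follows from (\ref{comb}) by continuity.
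\end{proof}

The next step improves the geometry of $X$ at a cost which is negligible for the
above estimates.

\begin{lemma}
\label{Lem4}There is an LUR and UCED norm $\Vert \cdot \Vert $ on $X$ such that,
for all $x\in X$, $m\geq 1$ and $u,v\in K_{m}$,
\begin{gather}
\tfrac{15}{16}N(x)^{2}\leq \Vert x\Vert ^{2}\leq \tfrac{17}{16}N(x)^{2},
\label{n1} \\
\Vert x\Vert \geq (1-\delta _{m}^{2})\,p_{m,1}(x),  \label{n2} \\
\Vert \iota u-\iota v\Vert \leq (1+\delta _{m}^{2})\,N(\iota u-\iota v).
\label{n3}
\end{gather}
\end{lemma}

\begin{proof}
The elements of $K$ which depend on $\theta $ and finitely many $\xi _{i}$ are
dense in $K$, as one sees by integrating out the remaining variables. List a
countable dense set of them, inserting zeros where necessary, as a sequence
$(u_{i})_{i\geq 1}$ in which $u_{i}$ depends only on
$\theta ,\xi _{1},\ldots ,\xi _{i}$. For $m>i$ we have
$E_{m}u_{i}=E_{\infty }u_{i}=0$, and so $p_{m,1}(\iota u_{i})=0$. Let
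$F_{0}=\{0\}$, let $F_{i}$ be the linear span of
$\iota u_{1},\ldots ,\iota u_{i}$, and let $d_{i}(x)$ be the $N$-distance from
$x$ to $F_{i}$. Each $d_{i}$ is a seminorm and $d_{i}\leq d_{0}=N$. Since
$\iota $ is continuous, $d_{i}(x)\rightarrow 0$ for every $x\in X$. As
$p_{m,1}\leq N$ and $p_{m,1}$ vanishes on $F_{i}$ for $i<m$,
\begin{equation}
d_{i}(x)\geq p_{m,1}(x)\qquad \text{for }i<m.  \label{dist}
\end{equation}

Next consider the evaluations at the points of a countable dense subset of
$\Gamma $. They separate the points of $X$ and are dominated by $N$. By
(\ref{vanish}), after inserting zero functionals, we can list them as
$(f_{i})_{i\geq 0}$ in such a way that $f_{0}=0$ and
\begin{equation}
f_{i}\text{ vanishes on }\iota (K_{m})\qquad \text{for }i<m.  \label{funct}
\end{equation}
Put $a_{i}=2^{-i}\min_{k\leq i}\delta _{k}^{2}$ for $i\geq 1$ and
$a_{0}=1-\sum_{i\geq 1}a_{i}$. Then all $a_{i}$ are positive and
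$\sum_{i\geq m}a_{i}\leq \delta _{m}^{2}$ for $m\geq 1$. Define
\begin{equation*}
\Vert x\Vert ^{2}=\sum_{i\geq 0}a_{i}\left( d_{i}(x)^{2}+f_{i}(x)^{2}\right) .
\end{equation*}
Inequality (\ref{n1}) holds because $\delta _{1}^{2}\leq \frac{1}{16}$. From
(\ref{dist}) we get $\Vert x\Vert ^{2}\geq (1-\delta _{m}^{2})p_{m,1}(x)^{2}$,
and from (\ref{funct}),
\begin{equation*}
\Vert \iota u-\iota v\Vert ^{2}\leq (1+\delta _{m}^{2})N(\iota u-\iota v)^{2}.
\end{equation*}
This proves (\ref{n2}) and (\ref{n3}).

For $x,y\in X$, the triangle inequality for $d_{i}$ and the linearity of $f_{i}$
give
\begin{equation}
2\Vert x\Vert ^{2}+2\Vert y\Vert ^{2}-\Vert x+y\Vert ^{2}\geq \sum_{i\geq
0}a_{i}\left( (d_{i}(x)-d_{i}(y))^{2}+f_{i}(x-y)^{2}\right) .  \label{conv}
\end{equation}
Every $z\neq 0$ satisfies $f_{i}(z)\neq 0$ for some $i$, so (\ref{conv}) shows
that the norm is UCED. Suppose now that $\Vert x_{k}\Vert =\Vert x\Vert =1$ and
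$\Vert x_{k}+x\Vert \rightarrow 2$. By (\ref{conv}),
$d_{i}(x_{k})\rightarrow d_{i}(x)$ and $f_{i}(x_{k})\rightarrow f_{i}(x)$ for
each $i$. Given $\eta >0$, choose $i$ with $d_{i}(x)<\eta $. Then all but
finitely many terms of the bounded sequence $(x_{k})$ lie within $N$-distance
$\eta $ of the finite dimensional space $F_{i}$. Hence $(x_{k})$ is relatively
compact. Its only cluster point is $x$, because the $f_{i}$ separate points.
Thus the norm is LUR.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{Th1}Let $\omega _{n}:(0,1]\rightarrow (0,\infty )$, $n\geq 1$, be
continuous functions such that, for every $n$,
\begin{equation*}
\omega _{n}(t)>t\quad \text{for }0<t\leq 1\qquad \text{and}\qquad
\lim_{t\rightarrow 0}\frac{\omega _{n}(t)}{t}=\infty .
\end{equation*}
Then there exist a separable reflexive Banach space $X$ which is LUR and UCED, a
nonempty closed convex set $C\subset X$ with $\diam C\leq 1$, and a uniformly
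continuous mapping $T:C\rightarrow C$ without fixed points such that
\begin{equation}
\Vert T^{n}x-T^{n}y\Vert \leq \omega _{n}(\Vert x-y\Vert )  \label{main}
\end{equation}
for all $n\geq 1$ and all distinct $x,y\in C$. Moreover, $T^{n}x\rightarrow 0$
weakly for every $x\in C$.
\end{theorem}

\begin{proof}
Choose numbers $1>s_{1}>s_{2}>\ldots $ tending to zero such that
\begin{equation}
\omega _{n}(t)\geq 3j^{2}t\qquad \text{for }0<t\leq s_{j}\text{ and }n\leq j,
\label{small}
\end{equation}
and let
\begin{equation*}
\eta _{n}=\min_{s_{n}\leq t\leq 1}(\omega _{n}(t)-t)>0.
\end{equation*}
The integers $\ell _{n}$ of Lemma \ref{Lem1} do not depend on $(\delta _{k})$
and take each value only finitely many times. We may therefore choose
$\delta _{k}\in (0,\frac{1}{4}]$ so that
\begin{equation}
4k\delta _{k}\leq s_{k+1}\quad \text{for all }k,\qquad 5\delta _{\ell
_{n}}\leq \eta _{n}\quad \text{for all }n.  \label{choice}
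\end{equation}
In particular, $\delta _{k}\rightarrow 0$. Let $X$, $C$ and $\pi $ be given by
Lemma \ref{Lem3} for this sequence, and equip $X$ with the norm of Lemma
\ref{Lem4}. By (\ref{n1}), $\diam C\leq \frac{3}{4}\sqrt{17/16}<1$. Define
\begin{equation*}
T=\iota \circ S\circ \pi :C\rightarrow C.
\end{equation*}
Since $\pi \circ \iota $ is the identity of $K$, we have
$T^{n}=\iota \circ S^{n}\circ \pi $. If $Tx=x$, then $S\pi x=\pi Tx=\pi x$,
contrary to Lemma \ref{Lem1}. So $T$ has no fixed point. Also
$T^{n}x\in \iota (K_{\ell _{n}})$, and by (\ref{vanish}) every weak cluster
point of $(T^{n}x)$ vanishes on $\Gamma $. As $X$ is reflexive,
$T^{n}x\rightarrow 0$ weakly.

Fix $n$ and distinct $x,y\in C$, and write $t=\Vert x-y\Vert $,
$u=S^{n}\pi x$, $v=S^{n}\pi y$. We estimate
$\Vert T^{n}x-T^{n}y\Vert =\Vert \iota u-\iota v\Vert $ in two ways.

First let $m=\ell _{n}$, so that $u,v\in K_{m}$. The numbers
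$N(\iota u-\iota v)$ and $p_{m,1}(x-y)$ are at most $1$. Using in turn
(\ref{n3}), Lemma \ref{Lem3}(b), Lemma \ref{Lem1}, (\ref{inverse}) and
(\ref{n2}), with $j=1$, we obtain
\begin{align}
\Vert \iota u-\iota v\Vert & \leq N(\iota u-\iota v)+\delta _{m}\leq \Vert
u-v\Vert _{1}+2\delta _{m}  \notag \\
& \leq \Vert E_{m}(\pi x-\pi y)\Vert _{1}+2\delta _{m}  \label{est1} \\
& \leq p_{m,1}(x-y)+4\delta _{m}\leq t+5\delta _{\ell _{n}}.  \notag
\end{align}

Next let $j\geq 1$ be arbitrary. Lemma \ref{Lem1} gives
$\Vert u-v\Vert _{1}\leq \Vert \pi x-\pi y\Vert _{1}$. By Lemma \ref{Lem3} with
$m=1$,
\begin{equation*}
N(\iota u-\iota v)\leq j\Vert \pi x-\pi y\Vert _{1}+\delta _{j}\leq
j^{2}N(x-y)+3j\delta _{j},
\end{equation*}
and then (\ref{n1}) and (\ref{choice}) yield
\begin{equation}
\Vert \iota u-\iota v\Vert \leq 2j^{2}t+4j\delta _{j}\leq 2j^{2}t+s_{j+1}.
\label{est2}
\end{equation}
Since $s_{j}\rightarrow 0$, this shows that $T$ is uniformly continuous.

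If $t\geq s_{n}$, then (\ref{est1}) and (\ref{choice}) give
$\Vert \iota u-\iota v\Vert \leq t+\eta _{n}\leq \omega _{n}(t)$. If $t<s_{n}$,
then $s_{j+1}<t\leq s_{j}$ for some $j\geq n$, and (\ref{est2}) and
(\ref{small}) give
$\Vert \iota u-\iota v\Vert \leq 3j^{2}t\leq \omega _{n}(t)$. This proves
(\ref{main}).
\end{proof}

The first consequence concerns the class of mappings studied in \cite{Wi}. It is
obtained by taking $\omega _{n}(t)=\min \{t+\varepsilon _{n},\,tL(t)\}$.

\begin{corollary}
\label{Cor1}Let $(\varepsilon _{n})$ be a sequence of positive numbers, and let
$L:(0,1]\rightarrow (1,\infty )$ be a continuous function with
$\lim_{t\rightarrow 0}L(t)=\infty $. There exist a reflexive LUR and UCED space,
a nonempty closed convex subset $C$ of diameter at most one, and a uniformly
continuous fixed point free mapping $T:C\rightarrow C$ such that
\begin{equation*}
\Vert T^{n}x-T^{n}y\Vert \leq \min \left\{ \Vert x-y\Vert +\varepsilon
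_{n},\ L(\Vert x-y\Vert )\Vert x-y\Vert \right\}
\end{equation*}
for all $n\geq 1$ and distinct $x,y\in C$. In particular, there is a reflexive
space with normal structure, and hence with FPP, which fails the fixed point
property for asymptotically nonexpansive mappings in the intermediate sense.
\end{corollary}

Barroso and da Silva \cite{BaSi} call a mapping asymptotically H\"{o}lder
nonexpansive if
\begin{equation}
\Vert T^{n}x-T^{n}y\Vert \leq k_{n}\Vert x-y\Vert ^{\alpha _{n}}  \label{holder}
\end{equation}
for some $k_{n}\geq 1$ and $\alpha _{n}\in (0,1]$, both tending to $1$. They
proved a fixed point theorem for these mappings in spaces whose characteristic
of convexity is less than one, and gave fixed point free examples in spaces
containing $c_{0}$. On a bounded set, (\ref{holder}) implies (\ref{inter}) with
$\varepsilon _{n}\rightarrow 0$, so by \cite{Wi} fixed points exist in every
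space with SFPP. The choice $\omega _{n}(t)=k_{n}t^{\alpha _{n}}$ in Theorem
\ref{Th1} shows that reflexivity is not sufficient, whatever the rates of
convergence.

\begin{corollary}
For any sequences $(k_{n})\subset (1,\infty )$ and $(\alpha _{n})\subset (0,1)$,
there is a fixed point free self-mapping of a nonempty bounded closed convex
subset of a reflexive LUR and UCED space which satisfies (\ref{holder}) for all
$n$.
\end{corollary}

\section{Common fixed points}

In this section we check that the positivity of the errors in Corollary
\ref{Cor1} cannot be relaxed for even one value of $n$. The positive statement
holds for commuting families and is a routine application of the following
result, which combines \cite[Th. 1.1]{OAI} with Bruck's theorem
\cite[Th. 1]{Br}.

\begin{theorem}
\label{OB}Let $C$ be a nonempty bounded closed convex subset of a reflexive
Banach space. The common fixed points of any commuting family of nonexpansive
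self-mappings of $C$ form a nonempty nonexpansive retract of $C$.
\end{theorem}

We thus obtain a complete description of the rates in (\ref{inter}) which
guarantee fixed points in reflexive spaces.

\begin{theorem}
\label{Th2}Let $(\varepsilon _{n})$ be a sequence of nonnegative numbers tending
to zero. The following conditions are equivalent, where $C$ ranges over the
nonempty bounded closed convex subsets of reflexive Banach spaces.

\begin{enumerate}
\item[(i)] $\varepsilon _{p}=0$ for some $p$.

\item[(ii)] For every commuting family of self-mappings of $C$, each satisfying
(\ref{inter}), the set of common fixed points is a nonempty nonexpansive retract
of $C$.

\item[(iii)] Every uniformly continuous self-mapping of $C$ satisfying
(\ref{inter}) has a fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Corollary \ref{Cor1}.
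Assume (i), and let $\mathcal{T}$ be a nonempty family as in (ii). The mappings
$T^{p}$, $T\in \mathcal{T}$, are nonexpansive and commute. By Theorem \ref{OB},
the set $F$ of their common fixed points is nonempty and there is a nonexpansive
retraction $R:C\rightarrow F$. By commutativity, each $T\in \mathcal{T}$ maps
$F$ into $F$. For $x,y\in F$ and $k\geq 1$,
\begin{equation*}
\Vert Tx-Ty\Vert =\Vert T^{kp+1}x-T^{kp+1}y\Vert \leq \Vert x-y\Vert
+\varepsilon _{kp+1},
\end{equation*}
so $T$ is nonexpansive on $F$. Hence the mappings $T\circ R$,
$T\in \mathcal{T}$, form a commuting family of nonexpansive mappings of $C$ into
$F$. Their common fixed points are exactly those of $\mathcal{T}$, and a second
application of Theorem \ref{OB} gives (ii).
\end{proof}

\begin{remark}
Asymptotically nonexpansive mappings in the sense of Goebel and Kirk correspond
to $\omega _{n}(t)=k_{n}t$ with $k_{n}\rightarrow 1$, and these functions do not
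have infinite slope at zero. Corollary \ref{Cor1} gives the Lipschitz bound
$k_{n}>1$ at all distances larger than $\varepsilon _{n}/(k_{n}-1)$, and loses
only an arbitrarily slowly growing factor at smaller distances. We have not been
able to remove this factor or to show that it is necessary. In particular, we do
not know whether every reflexive space has the fixed point property for
asymptotically nonexpansive mappings in the sense of \cite{GoKi}.
\end{remark}

\end{document}
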